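\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\emp}{\varnothing}

\title{Kirszbraun-type theorems for graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is \emph{$G$-Kirszbraun} if every $1$-Lipschitz map from a subset of $G$ to $H$ extends to a $1$-Lipschitz map on $G$. Chandgotia, Pak and Tassy proved that the $\Z^d$-Kirszbraun graphs are the $(2d,2)$-Helly graphs. We show that the $(\Delta+1,2)$-Helly property suffices for every graph $G$ of maximum degree $\Delta$, and that this bound is optimal. For infinite triangle-free $G$ satisfying a condition on links, $G$-Kirszbraun is equivalent to $(\Delta,2)$-Helly. For the hexagonal and square-octagon lattices no such equivalence holds. We characterize their Kirszbraun graphs by the $(3,2)$-Helly property and one finite test graph, which has twelve vertices in the hexagonal case.
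\end{abstract}

\maketitle

\section{Introduction}

Lipschitz extension theorems are closely tied to intersection properties of balls, as has been understood since the work of Kirszbraun~\cite{Kir} and Valentine~\cite{Val}. For graphs, Chandgotia, Pak and Tassy~\cite{CPT} found the exact intersection property that governs extension from the lattice $\Z^d$. Their proof slides the prescribed points onto the coordinate axes. They asked what happens for other domains, in particular for the hexagonal and the square-octagon lattice \cite[\S6.1]{CPT}.

In this paper we treat arbitrary domains of bounded degree. The coordinate axes are replaced by a shortest path tree, and the relevant parameter turns out to be the degree. We then study the two lattices above, where a new phenomenon appears.

\subsection{Main results}
Graphs are simple, connected and locally finite, and carry the path metric. A graph $H$ is \emph{$G$-Kirszbraun} if every $1$-Lipschitz map $f:A\to H$, $A\subset G$, has a $1$-Lipschitz extension to $G$. It is \emph{$n$-Helly}, or $(n,2)$-Helly in the notation of~\cite{CPT}, if any $n$ pairwise intersecting balls of $H$, not necessarily distinct, have a common vertex. The main theorem of~\cite{CPT} states that $H$ is $\Z^d$-Kirszbraun if and only if it is $2d$-Helly.

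Write $N(y)$ for the set of neighbors of a vertex $y\in G$. The \emph{link} $\Lambda(y)$ consists of the vertices at distance $1$ or $2$ from $y$, and the edges of $G-y$ with at least one end in $N(y)$. We call $y$ a \emph{bottleneck} if $\Lambda(y)$ is disconnected and one of its components is a tree.

\begin{thm}[Main theorem]\label{t:main}
Let $G$ be a graph of maximum degree $\Delta\ge3$.
\begin{enumerate}
\item[(i)] Every $(\Delta+1)$-Helly graph is $G$-Kirszbraun.
\item[(ii)] If $G$ has no bottlenecks, then every $\Delta$-Helly graph is $G$-Kirszbraun.
\item[(iii)] If $G$ is triangle-free and has infinitely many vertices of degree at least $3$, then every $G$-Kirszbraun graph is $\Delta$-Helly.
\end{enumerate}
In particular, if $G$ is infinite, triangle-free and has no bottlenecks, then $H$ is $G$-Kirszbraun if and only if $H$ is $\Delta$-Helly.
\end{thm}

The links of $\Z^d$ are connected for $d\ge2$, so this contains the theorem of~\cite{CPT}, whose case $d=1$ is trivial. Links are also connected in every Cartesian product of two graphs with at least one edge each, in every Cayley graph of degree at least $3$ of an abelian group, and in every edge-to-edge tiling of the Euclidean or hyperbolic plane by convex quadrilaterals. For example, the Kirszbraun graphs of the body-centered cubic lattice are the $8$-Helly graphs, and those of a Penrose rhombus tiling are the $7$-Helly graphs.

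One might hope that the equivalence holds for every infinite triangle-free vertex-transitive graph. This is false, and the bound in (i) cannot be lowered.

\begin{thm}\label{t:sharp}
Let $G$ be a triangle-free graph of maximum degree $\Delta\ge3$, and suppose that some edge joins two vertices of degree $\Delta$ and lies on no $4$-cycle. Then there is a finite $\Delta$-Helly graph that is not $G$-Kirszbraun, and a finite $G$-Kirszbraun graph that is not $(\Delta+1)$-Helly. Thus there is no $n$ for which the $G$-Kirszbraun graphs are exactly the $n$-Helly graphs.
\end{thm}

This applies to regular trees and to both lattices in the question of~\cite{CPT}. For these lattices the Kirszbraun property therefore lies strictly between $3$-Helly and $4$-Helly. The next two theorems identify it. The \emph{sunlet} $\Sigma$ is the $6$-cycle with one pendant edge attached at each vertex.

\begin{thm}\label{t:hex}
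Let $G$ be the hexagonal lattice. A graph is $G$-Kirszbraun if and only if it is $3$-Helly and $\Sigma$-Kirszbraun.
\end{thm}

\begin{thm}\label{t:periodic}
Let $G$ be the square-octagon lattice or, more generally, the chamber graph of a doubly periodic line arrangement. There is a finite isometric subgraph $G_0\subset G$ such that a graph is $G$-Kirszbraun if and only if it is $3$-Helly and $G_0$-Kirszbraun.
\end{thm}

\subsection{Structure of the paper}
Section~\ref{s:back} describes earlier work and the ideas we borrow from it. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. Section~\ref{s:app} contains the proof of Theorem~\ref{t:sharp}, a determination of the optimal Helly parameter up to an error of one for graphs that may have triangles, and a version for graph homomorphisms. Theorems~\ref{t:hex} and~\ref{t:periodic} are proved in Section~\ref{s:lattices}. We end with algorithmic consequences in Section~\ref{s:compl} and open problems in Section~\ref{s:final}.

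\section{Motivation and background}\label{s:back}

Extension theorems for graphs are used to glue height functions in variational principles, and to decide whether boundary data can be filled in; see \cite{CPT,MT}. Many tiling models live on lattices other than $\Z^d$, which is the reason for the question in~\cite{CPT}. We know of no work on it since that paper.

The graphs that are $G$-Kirszbraun for all $G$ at once are the \emph{Helly graphs}; see the survey~\cite{BC}. The $3$-Helly graphs are the \emph{pseudo-modular graphs} of Bandelt and Mulder~\cite{BM}, and Lemma~\ref{l:BM} below is theirs. Bandelt and Pesch~\cite{BP} showed that a graph is Helly if it is pseudo-modular and its unit balls have the Helly property. Corollary~\ref{c:local} is the analogue for $n$ balls, and we do not claim it as new. We repeatedly use a standard device from this literature: choose a vertex that satisfies all constraints but one and violates the last as little as possible, and then improve it.

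For metric spaces the analogue of $n$-Helly is \emph{$n$-hyperconvexity}~\cite{AP}. Extending a result of Lindenstrauss~\cite{Lin}, Miesch and Pav\'on~\cite{MP} proved that a complete $4$-hyperconvex space is $n$-hyperconvex for all $n$. The corresponding statement for graphs is false~\cite[\S4.3]{CPT}, and Theorem~\ref{t:main}(i) may be viewed as a discrete substitute. Property $(*)$ in the proof of Lemma~\ref{l:tree} is modeled on their use of externally $2$-hyperconvex sets. Finally, the way we push prescribed points in Lemma~\ref{l:min} is adapted from~\cite{CPT}.

The one outside result we need is Dickson's lemma~\cite{Dic}: \emph{every subset of $\N^m$ has finitely many minimal elements in the coordinatewise order.}

\section{Proof of the main theorem}\label{s:proof}

\subsection{One-point extensions}
Let $B(p,r)$ be the closed ball in $H$ with center $p$ and integer radius $r\ge0$. Two balls $B(p,r)$ and $B(q,s)$ meet if and only if $d(p,q)\le r+s$. A pairwise intersecting family that contains a ball of radius $0$ trivially has a common vertex. For a $1$-Lipschitz map $f:A\to H$ and $b\in G\setminus A$, put
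\[
Z(f,b)=\bigcap_{a\in A}B\bigl(f(a),d(a,b)\bigr).
\]
These balls pairwise intersect, and $Z(f,b)$ is the set of possible values at $b$ of an extension of $f$.

\begin{lemma}\label{l:one}
Suppose that $Z(f,b)\ne\emp$ whenever $A$ is finite and $b$ has a neighbor in $A$. Then $H$ is $G$-Kirszbraun.
\end{lemma}

\begin{proof}
Let $A$ be any nonempty proper subset of $G$, and let $b\notin A$ have a neighbor in $A$. The balls defining $Z(f,b)$ are finite, and any finitely many of them intersect. Hence $Z(f,b)\neq\emp$. Zorn's lemma completes the proof.
\end{proof}

\begin{remark}
This is the only place where local finiteness of $H$ is used, and for $G=\Z^d$ it is not needed. Indeed, if $a'$ lies on a geodesic from $a$ to $b$, then the ball of $a$ contains the ball of $a'$. By Dickson's lemma, finitely many balls then determine $Z(f,b)$.
\end{remark}

\subsection{Slim trees}
A finite rooted tree is \emph{$n$-slim} if the root has at most $n$ children and every other vertex has at most $n-2$ children. Its \emph{leaves} are the non-root vertices without children. We say that $H$ is \emph{locally $n$-Helly} if any $n$ pairwise intersecting unit balls have a common vertex. The following lemma is the heart of the paper.

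\begin{lemma}\label{l:tree}
Let $n\ge3$, and let $H$ be $3$-Helly and locally $n$-Helly. Let $T$ be an $n$-slim tree with root $b$ and leaf set $A$, and let $f:A\to H$ be $1$-Lipschitz. Then $Z(f,b)\ne\emp$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. For $|A|\le3$ the claim is the $3$-Helly property. So let $|A|\ge4$, which forces $n\ge4$.

We may assume that $b$ has $m\ge4$ children. Otherwise some non-root vertex has two children. Detach one of them together with its descendants, and join it to $b$ by a new path that preserves its depth. This gives $b$ one more child, keeps the leaves and their depths, and decreases no distance between leaves.

Fix $a_0\in A$ and put $p=f(a_0)$. By induction, some vertex $z$ satisfies
\begin{equation}\label{e:z}
d(z,f(a))\le d(b,a)\qquad\text{for all }a\in A\setminus\{a_0\}.
\end{equation}
Choose such a $z$ with $t=d(z,p)$ minimal, and suppose that $t>d(b,a_0)$. Subdivide the edge at $a_0$ so that $a_0$ has depth $\rho=\max\{d(b,a_0),t-2\}$. Then $\rho<t\le\rho+2$. From now on $T$ denotes the subdivided tree. It is $n$-slim, and $f$ is still $1$-Lipschitz. Any vertex of $Z(f,b)$ for this tree contradicts the minimality of $t$, so it suffices to find one.

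Let $v_1,\dots,v_m$ be the children of $b$, and let $A_j$ be the set of leaves at or below $v_j$. We number them so that $a_0\in A_1$. Put
\[
Z_j=\bigcap_{a\in A_j}B\bigl(f(a),d(v_j,a)\bigr).
\]
These sets have the following property.

\smallskip
\noindent$(*)$ \emph{If two balls meet each other and meet each ball defining $Z_j$, then they have a common vertex in $Z_j$.}
\smallskip

This is clear if $v_j$ is a leaf or one of the two radii is $0$. Otherwise, take the subtree rooted at $v_j$ and attach to $v_j$ two paths whose lengths are the two radii. Map their ends to the two centers. The new tree is $n$-slim and has $|A_j|+2\le|A|-(m-1)+2<|A|$ leaves, so $(*)$ follows by induction.

\smallskip\noindent
\emph{Step 1.} For each $j\ge2$, choose
\[
z_j\in Z_j\cap B(z,1)\cap B(p,\rho+1).
\]
Property $(*)$ applies because $d(z,p)\le\rho+2$, and for $a\in A_j$ we have $d(z,f(a))\le 1+d(v_j,a)$ and $d(p,f(a))\le\rho+1+d(v_j,a)$. By \eqref{e:z} and the choice of $z_j$,
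\begin{equation}\label{e:zj}
d(z_i,z_j)\le2,\qquad d(z_j,f(a))\le 2+d(v_1,a)\qquad\text{for all } i,j\ge2,\ a\in A_1.
\end{equation}

\noindent
\emph{Step 2.} Delete from $T$ the vertex $v_m$ and all descendants of $v_2,\dots,v_m$. Give the leaves $v_2,\dots,v_{m-1}$ the values $z_2,\dots,z_{m-1}$, and keep $f$ on $A_1$. By \eqref{e:zj} this map is $1$-Lipschitz, and there are $|A_1|+m-2<|A|$ leaves. By induction there is a vertex $w$ with
\[
d(w,z_j)\le1\quad(2\le j\le m-1),\qquad d(w,f(a))\le1+d(v_1,a)\quad(a\in A_1).
\]

\noindent
\emph{Step 3.} We have $d(w,z_m)\le d(w,z_2)+d(z_2,z_m)\le3$. Together with Step 2 and \eqref{e:zj}, this allows us to apply $(*)$ and choose
\[
z_1\in Z_1\cap B(w,1)\cap B(z_m,2).
\]
Now $z_1,\dots,z_m$ are pairwise at distance at most $2$. Since $m\le n$, their unit balls have a common vertex. As $z_j\in Z_j$ for every $j$, this vertex lies in $Z(f,b)$.
\end{proof}

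Applying the lemma to $n$ paths issuing from the root gives the following.

\begin{corollary}\label{c:local}
For $n\ge3$, a graph is $n$-Helly if and only if it is $3$-Helly and locally $n$-Helly.
\end{corollary}

\subsection{Shortest path trees}
Let $A\subset G$ be finite and nonempty, and let $b\notin A$. Write $S_\ell$ for the set of vertices at distance $\ell$ from $b$. A \emph{shortest path tree} $T$ is obtained by choosing, for all $\ell\geq 0$, an adjacent parent in $S_\ell$ for each vertex of $S_{\ell+1}$. Let $T_A$ be the union of the paths in $T$ from $b$ to the vertices of $A$, each stopped at its first vertex in $A$.

\begin{lemma}\label{l:spt}
Let $n\ge3$. If $H$ is $n$-Helly and $T_A$ is $n$-slim for some shortest path tree $T$, then $Z(f,b)\ne\emp$ for every $1$-Lipschitz map $f:A\to H$.
\end{lemma}

\begin{proof}
Distances in $T_A$ are at least those in $G$, and distances to $b$ are the same. So Lemma~\ref{l:tree} gives a vertex in the balls of all leaves of $T_A$. Every other $a\in A$ is joined to $b$ by a geodesic through a leaf, so its ball contains the ball of that leaf.
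\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Every tree $T_A$ is $(\Delta+1)$-slim. Apply Lemmas~\ref{l:spt} and~\ref{l:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By Lemma~\ref{l:one} we may assume that $b$ has a neighbor $a_0\in A$. For $\ell\ge1$, call $x\in S_\ell$ \emph{critical} if $x\notin A$ and $x$ has $\Delta-1$ neighbors in $S_{\ell+1}$. Such a vertex has exactly one further neighbor, which lies in $S_{\ell-1}$. We shall choose the parents so that every critical vertex has a neighbor in the next sphere that is not its child. Then $T_A$ is $\Delta$-slim, and Lemma~\ref{l:spt} applies.

Fix $\ell\ge1$. Consider the finite bipartite graph on $S_\ell\cup S_{\ell+1}$ formed by the edges between these two sets, and let $C$ be one of its components. We claim that $C$ contains a cycle or a non-critical vertex of $S_\ell$.

Suppose that all vertices of $C\cap S_\ell$ are critical. Take one of them, $x$, and let $y$ be its neighbor in $S_{\ell-1}$. Let $K$ be the component of $x$ in $\Lambda(y)$. Then $K$ is a subgraph of $C$. Indeed, at a vertex of $C\cap S_\ell\cap N(y)$, every edge of $\Lambda(y)$ leads to $S_{\ell+1}$, by criticality. At a vertex of $C\cap S_{\ell+1}$, every edge of $\Lambda(y)$ leads to $N(y)$, and hence to $S_\ell\cap N(y)$.

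Now $y$ has a neighbor outside $C$: a vertex of $S_{\ell-2}$ if $\ell\ge2$, and the non-critical vertex $a_0$ if $\ell=1$. So $\Lambda(y)$ is disconnected. Since $y$ is not a bottleneck, $K$ contains a cycle. This proves the claim.

If $C$ has a non-critical vertex of $S_\ell$, orient a spanning tree of $C$ towards it. Otherwise take a connected spanning subgraph of $C$ with exactly one cycle, orient the cycle cyclically, and orient the other edges towards it. In both cases, every critical vertex in $C\cap S_\ell$ and every vertex in $C\cap S_{\ell+1}$ has exactly one outgoing edge. Let the parent of $c\in C\cap S_{\ell+1}$ be the head of its outgoing edge. If $x\in C\cap S_\ell$ is critical and $x\to c$, then the parent of $c$ is not $x$, as required.
\end{proof}

\subsection{The converse}
The next lemma is due to Bandelt and Mulder~\cite{BM}. We include the short proof.

\begin{lemma}\label{l:BM}
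Suppose that any three pairwise intersecting balls of $H$, two of which have radius $1$, have a common vertex. Then $H$ is $3$-Helly.
\end{lemma}

\begin{proof}
Let $B_i=B(p_i,r_i)$, $i=1,2,3$, intersect pairwise. We use induction on $r_2+r_3$, and may assume that all $r_i\ge1$. Take $z\in B_2\cap B_3$ with $t=d(z,p_1)$ minimal, and suppose that $t>r_1$. For $j=2,3$, induction gives $z_j\in B(p_1,t)\cap B(z,1)\cap B(p_j,r_j-1)$. The hypothesis gives a vertex in $B(p_1,t-1)\cap B(z_2,1)\cap B(z_3,1)$. This vertex lies in $B_2\cap B_3$, which contradicts the minimality of $t$.
\end{proof}

\begin{lemma}\label{l:fork}
Suppose that $G$ has infinitely many vertices of degree at least $3$. For every $r\ge1$ there are vertices $q,x$ with $d(q,x)=r$ such that $x$ has two neighbors at distance $r+1$ from $q$.
\end{lemma}

\begin{proof}
It suffices to prove this for arbitrarily large $r$, since we can move $q$ along a geodesic towards $x$. Let $S_\ell$ be the spheres about a fixed vertex. We are done unless, for all large $\ell$, each vertex of $S_\ell$ has at most one neighbor in $S_{\ell+1}$.

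In that case the number of edges between $S_\ell$ and $S_{\ell+1}$ is at least $|S_{\ell+1}|$ and at most $|S_\ell|$. So there is an $R$ such that these edges form a perfect matching for all $\ell\ge R$. These matchings partition the vertices from $S_R$ onwards into rays.

Take $x\in S_{R+r}$ of degree at least $3$, with $r$ large, and let $q\in S_R$ be the start of its ray. Then $x$ has a neighbor $y\in S_{R+r}$. A path of length $r$ from $S_R$ to $S_{R+r}$ must follow a ray, so $d(q,y)=r+1$. The successor of $x$ on its ray is the second neighbor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii) and of the last assertion]
Let $H$ be $G$-Kirszbraun. Since $G$ is triangle-free, the neighbors of a vertex are pairwise at distance $2$. Extending from the neighbors of a vertex of degree $\Delta$ shows that $H$ is locally $\Delta$-Helly. Extending to $x$ from the other three vertices in Lemma~\ref{l:fork} gives the hypothesis of Lemma~\ref{l:BM}. By Corollary~\ref{c:local}, $H$ is $\Delta$-Helly.

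Finally, suppose that $G$ is infinite and has only finitely many vertices of degree at least $3$. Then a vertex far along a geodesic ray has a link consisting of two disjoint edges, and is a bottleneck. So the last assertion follows from (ii) and (iii).
\end{proof}

\section{Sharpness and applications}\label{s:app}

\subsection{Two families of examples}\label{ss:ex}
Let $F$ be a graph, not necessarily connected, on a set $V$ of $m\ge3$ vertices, none of them isolated. Define $H(F)$ on $V\cup\{v^*:v\in V\}$ by joining all pairs except the edges of $F$ and the pairs $\{v,v^*\}$.

Any $m-1$ unit balls of $H(F)$ have a common vertex, namely $v^*$ for any $v\in V$ that is not among their centers. Hence $H(F)$ has diameter $2$ and is $(m-1)$-Helly. The $m$ unit balls centered in $V$ have no common vertex, so $H(F)$ is not $m$-Helly.

The second family is defined for $n\ge3$. The graph $H_n$ has \emph{special} vertices $x_i,y_i,\bar x_i,\bar y_i$ for $1\le i\le n-1$. We call the pairs $\{x_i,\bar x_i\}$ and $\{y_i,\bar y_i\}$ \emph{antipodal}. It also has a \emph{generic} vertex $(I,J)$ for each pair of proper subsets $I,J\subsetneq\{1,\dots,n-1\}$. The edges are as follows.
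\begin{itemize}
\item Each unbarred special vertex is joined to every barred one except its antipode.
\item The generic vertices form a clique.
\item The vertex $(I,J)$ is joined to $x_i$ for $i\in I$, to $\bar x_i$ for $i\notin I$, to $y_j$ for $j\in J$, and to $\bar y_j$ for $j\notin J$.
\end{itemize}

\begin{lemma}\label{l:Hn}
The graph $H_n$ is $n$-Helly.
\end{lemma}

\begin{proof}
Antipodal vertices have disjoint unit balls. Let $W$ be a set of at most $n$ vertices with no antipodal pair. We show that the unit balls centered in $W$ have a common vertex.

If $W$ contains neither all the $x_i$ nor all the $y_j$, take $(I,J)$ with $I=\{i:x_i\in W\}$ and $J=\{j:y_j\in W\}$. Otherwise, by symmetry, $W$ consists of all the $x_i$ and at most one further vertex, which is not an $\bar x_i$. Every vertex other than the $\bar x_i$ is equal or adjacent to some $\bar y_j$, and every $\bar y_j$ is adjacent to all the $x_i$. So some $\bar y_j$ works.

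In particular, non-antipodal vertices are at distance at most $2$. So a ball of radius at least $2$ omits at most one vertex, and that vertex is special. Every special vertex has a generic non-neighbor, so such a ball contains a unit ball with a generic center. Given $n$ pairwise intersecting balls of positive radius, shrink those of radius at least $2$ in this way. The resulting centers contain no antipodal pair, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $uv$ be the given edge and put $n=\Delta$. The $2n-2$ other neighbors of $u$ and $v$ are distinct and pairwise non-adjacent. Map those of $u$ onto the $x_i$, and those of $v$ onto the $y_j$. The images are pairwise at distance $2$ in $H_n$, so the map is $1$-Lipschitz. An extension must send $u$ to some $\bar y_j$ and $v$ to some $\bar x_i$. These vertices are distinct and non-adjacent. So $H_n$ is not $G$-Kirszbraun.

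Next take $H=H(K_{\Delta+1})$, which is not $(\Delta+1)$-Helly. At most $\Delta$ of the balls defining $Z(f,b)$ have radius $1$, and the others are all of $H$. So $Z(f,b)\ne\emp$, and $H$ is $G$-Kirszbraun.
\end{proof}

\subsection{A dichotomy}
For a natural class of regular graphs, Theorems~\ref{t:main} and~\ref{t:sharp} leave no gap.

\begin{corollary}\label{c:dich}
Let $G$ be an infinite triangle-free regular graph of degree $\Delta\ge3$, with no subgraph $K_{2,3}$ and no edge lying on exactly one $4$-cycle. If every edge lies on a $4$-cycle, then the $G$-Kirszbraun graphs are the $\Delta$-Helly graphs. Otherwise they are not the $n$-Helly graphs for any $n$.
\end{corollary}

\begin{proof}
The second case is Theorem~\ref{t:sharp}. In the first case every edge $yx$ lies on two $4$-cycles. Their vertices opposite to $y$ are distinct, because there is no $K_{2,3}$. So in $\Lambda(y)$ every $x\in N(y)$ has two neighbors of degree $2$. Hence every component of $\Lambda(y)$ contains a cycle, and Theorem~\ref{t:main} applies.
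\end{proof}

For example, let $G$ be the standard Cayley graph of a right-angled Artin group with $d\ge2$ generators. Then ``$G$-Kirszbraun'' is equivalent to ``$2d$-Helly'' exactly when every generator commutes with some other generator.

\subsection{The optimal Helly parameter}
Let $\kappa(G)$ be the least $n\geq2$ such that every $n$-Helly graph is $G$-Kirszbraun. When $G$ has triangles, $\kappa(G)$ can be much smaller than the degree, as complete graphs show. Write $N[x]=N(x)\cup\{x\}$, and say that $y$ \emph{dominates} $x$ if $N[x]\subseteq N[y]$. Let $D(G)$ be the supremum, over all vertices $x$, of the number of neighbors of $x$ that do not dominate $x$.

\begin{thm}\label{t:kappa}
If $3\le D(G)<\infty$, then $\kappa(G)$ equals $D(G)$ or $D(G)+1$.
\end{thm}

\begin{proof}
Put $D=D(G)$. Let $x$ attain $D$, and let $V$ be the set of its non-dominating neighbors. Each vertex of $V$ is non-adjacent to some other neighbor of $x$, and that neighbor is in $V$ too. So the complement $F$ of the graph induced on $V$ has no isolated vertices. The inclusion $V\to H(F)$ is $1$-Lipschitz and does not extend to $x$. Since $H(F)$ is $(D-1)$-Helly, $\kappa(G)\ge D$.

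Now let $H$ be $(D+1)$-Helly, let $A$ be finite, and let $b\notin A$. If $b'$ dominates $b$, then $d(b',a)\le d(b,a)$ for all $a\in A$. So if some $b'\in A$ dominates $b$, then $f(b')\in Z(f,b)$. Otherwise, replace $b$ by a vertex that dominates it and has maximal closed neighborhood. After this, every vertex that dominates $b$ has the same closed neighborhood as $b$ and lies outside $A$.

Take any shortest path tree from $b$. The neighbors that dominate $b$ have no children, so they are not in $T_A$. Thus the root has at most $D$ children in $T_A$. If a non-root vertex has children, then its parent is adjacent to none of them, so neither the parent nor a child dominates it. It therefore has at most $D-1$ children. So $T_A$ is $(D+1)$-slim, and Lemmas~\ref{l:spt} and~\ref{l:one} apply.
\end{proof}

\subsection{Graph homomorphisms}
Let $G$ and $H$ be bipartite, each with at least one edge. The \emph{half-ball} $B^\circ(p,r)$ is the set of $z\in B(p,r)$ with $d(p,z)\equiv r\pmod 2$. As in~\cite[\S4.4]{CPT}, $H$ is \emph{bipartite $n$-Helly} if any $n$ pairwise intersecting half-balls have a common vertex. Say that $f$ \emph{preserves parity} if $d(f(a),f(a'))\equiv d(a,a')\pmod2$ for all $a,a'$.

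\begin{thm}\label{t:bip}
Let $G$ be bipartite of maximum degree $\Delta\ge3$. Suppose that $H$ is bipartite $(\Delta+1)$-Helly, or that $H$ is bipartite $\Delta$-Helly and $G$ has no bottlenecks. Then a map $f:A\to H$ extends to a graph homomorphism $G\to H$ if and only if it is $1$-Lipschitz and preserves parity.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, replace balls by half-balls in Lemmas~\ref{l:one}, \ref{l:tree} and~\ref{l:spt}. Two half-balls meet if and only if the distance between their centers is at most the sum of their radii and has the same parity as that sum. In the proof of Lemma~\ref{l:tree} we now have $t\equiv d(b,a_0)\pmod 2$. So $\rho=t-2$, and the subdivision preserves parity. Each distance bound in Steps 1--3 then also holds as a congruence modulo $2$, and the proof goes through unchanged. The shortest path trees are the same as before. Finally, a $1$-Lipschitz map on $G$ that preserves parity is a homomorphism.
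\end{proof}

\section{Periodic planar lattices}\label{s:lattices}

\subsection{Chamber graphs}
Consider a locally finite family of lines in the plane, not all parallel, that is invariant under two independent translations. We call the lines \emph{walls}. The vertices of the \emph{chamber graph} $G$ are the regions cut out by the walls, and two regions are adjacent if they share a side. The triangular tiling gives the hexagonal lattice. The lines $x\in\Z$, $y\in\Z$, $x\pm y\in2\Z$ give the square-octagon lattice.

The distance between two vertices is the number of walls separating them, and a geodesic crosses only those walls. The walls have a finite number $\delta$ of directions, and there are finitely many vertices up to translation. The graph $G$ is bipartite and all its degrees are at least $3$. By Theorem~\ref{t:main}(iii), every $G$-Kirszbraun graph is $3$-Helly. It is also $Y$-Kirszbraun for every isometric subgraph $Y\subset G$. So only the ``if'' parts of Theorems~\ref{t:hex} and~\ref{t:periodic} need proof.

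Fix $H$ and an isometric subgraph $Y\subset G$. Given a \emph{root} $b\in Y$ and \emph{terminals} $a_1,\dots,a_k\in Y$, a wall is \emph{private} for $a_i$ if it separates $a_i$ from $b$ and from all other terminals. An \emph{instance in $Y$} consists of a root and triples $(a_i,s_i,p_i)$, with $s_i\geq 0$ an integer and $p_i\in H$, such that
\begin{itemize}
\item $d(p_i,p_j)\le s_i+d(a_i,a_j)+s_j$ for all $i,j$;
\item if $s_i>0$, then $a_i$ has a private wall.
\end{itemize}
A \emph{solution} is a vertex of $\bigcap_iB\bigl(p_i,s_i+d(a_i,b)\bigr)$. One may think of $p_i$ as prescribed at the end of an imaginary path of length $s_i$ attached at $a_i$. By Lemma~\ref{l:one}, if every instance in $G$ is solvable then $H$ is $G$-Kirszbraun.

A private wall of $a_i$ stays private if we delete another terminal. It also stays private if we move another terminal $a_j$, or the root, to a vertex on a geodesic between $a_j$ and $b$. We use these facts freely.

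\subsection{Minimal instances}

\begin{lemma}\label{l:min}
Suppose that some instance in $Y$ is unsolvable, and let $k$ be the least number of terminals in such an instance. Then there is an unsolvable instance in $Y$ with $k$ terminals such that:
\begin{enumerate}
\item each $a_i$ has exactly one private wall and exactly one neighbor $c_i\in Y$ closer to $b$, and the edge $a_ic_i$ crosses that wall;
\item the instance remains unsolvable when the root is moved to any $c_i$;
\item $c_1=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an unsolvable instance no terminal equals the root, since $a_i=b$ forces $s_i=0$, and then $p_i$ is a solution. Take an unsolvable instance with $k$ terminals, and a neighbor $u\in Y$ of some $a_i$ that is closer to $b$. We describe two moves, each of which yields another unsolvable instance.

\emph{First move.} If $a_i$ has a private wall not crossed by the edge $a_iu$, replace its triple by $(u,s_i+1,p_i)$. The balls do not change.

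\emph{Second move.} If the first move does not apply, then moving the root to $u$ gives an instance. If that instance has a solution $q$, keep the root $b$ and replace the $i$-th triple by $(u,0,q)$. The new ball is contained in the old one.

The second move always applies when $a_i$ has no private wall. Indeed, then $s_i=0$, and some other terminal $a_j$ lies on the same side as $a_i$ of the wall crossed by $a_iu$. Thus $d(a_j,u)=d(a_j,a_i)+1$. Delete $a_j$ and move the root to $u$. By the minimality of $k$, this instance has a solution $q$. It also satisfies the deleted constraint, because
\[
d(q,p_j)\le d(q,p_i)+d(p_i,p_j)\le1+d(a_i,a_j)+s_j=s_j+d(a_j,u).
\]

Each move decreases $\sum_i d(a_i,b)$, so we reach an instance where no move applies. It satisfies (1) and (2); note that distinct edges at $a_i$ cross distinct walls. Now move the root to $c_1$, and again make moves for as long as possible. The terminal $a_1$ never moves, since it would land on the root. So (3) holds as well.
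\end{proof}

\begin{lemma}\label{l:legs}
If $H$ is $3$-Helly and $Y$-Kirszbraun, then every instance in $Y$ is solvable.
\end{lemma}

\begin{proof}
Otherwise take the instance given by Lemma~\ref{l:min}. Its balls pairwise intersect, so $k\ge4$. Since each edge $a_ic_i$ crosses a private wall,
\[
d(a_i,a_j)=d(c_i,a_j)+1=d(c_i,c_j)+2\qquad(i\ne j).
\]

Choose a point in the region of each terminal. Each of these points is separated from the others by a line, so they are the vertices of a convex polygon. Renumber $a_2,\dots,a_k$ so that $a_1,\dots,a_k$ are in cyclic order. Consider a wall that separates $a_2$ from both $b$ and $a_3$. It is not the wall between $b$ and $a_1$, which is private for $a_1$. So it separates $a_2$ from both of its neighbors on the polygon, and is therefore the private wall of $a_2$. Hence
\begin{equation}\label{e:between}
d(b,a_2)+d(a_2,a_3)=d(b,a_3)+2.
\end{equation}

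Call $(g_1,\dots,g_k)\in H^k$ a \emph{frame} if $d(g_i,g_j)\le d(c_i,c_j)$ for all $i,j$, and $d(g_j,p_j)\le s_j+1$ for all $j\ge2$. To see that frames exist, delete the first triple. For $j=2,\dots,k$ in turn, move the root to $c_j$, let $g_j$ be a solution, and replace the $j$-th triple by $(c_j,0,g_j)$. Finally move the root to $c_1$ and let $g_1$ be a solution. All these instances have $k-1$ terminals, so they are solvable.

Choose a frame with $t=d(g_1,p_1)$ minimal. If $t\le s_1+1$, then $g_1$ solves the original instance. So $t\ge s_1+2$. For $j\ge2$, the $3$-Helly property gives
\[
y_j\in B(g_j,1)\cap B(p_j,s_j)\cap B\bigl(p_1,\,t-2+d(a_1,a_j)\bigr).
\]
Here the first and third balls meet because $d(g_j,p_1)\le d(c_j,c_1)+t$, and the second and third meet because $s_1\le t-2$. For distinct $i,j\ge2$ we get $d(y_i,y_j)\le d(c_i,c_j)+2=d(a_i,a_j)$.

The root $b$, the triple $(a_1,t-2,p_1)$ and the triples $(a_j,0,y_j)$ for $j\ne1,3$ now form an instance with $k-1$ terminals. Let $w$ be a solution. Then $d(w,p_1)\le t-1$, and $d(w,y_j)\le d(b,a_j)$ for $j\ne1,3$. Going through $y_2$ and using \eqref{e:between}, we get
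\[
d(w,y_3)\le d(b,a_3)+2=d(a_1,a_3)+1.
\]
So the $3$-Helly property gives
\[
y_1\in B(w,1)\cap B(p_1,t-2)\cap B\bigl(y_3,d(a_1,a_3)\bigr).
\]
For $j\neq1,3$ we have $d(y_1,y_j)\le1+d(b,a_j)=d(a_1,a_j)$. Thus the map $a_i\mapsto y_i$ is $1$-Lipschitz, and it extends to $Y$. The values of the extension at $c_1,\dots,c_k$ form a frame whose first entry is within distance $t-1$ of $p_1$. This contradicts the minimality of $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:periodic}}
Fix a root $b$, and call a tuple of terminals \emph{separated} if each of them has a private wall. The walls fall into $2\delta$ classes, according to their direction and the side of $b$ on which they lie. Walls in one class are nested, so different terminals have private walls in different classes. Hence a separated tuple has length $k\le2\delta$.

For a vertex $a$, record how many walls of each class separate it from $b$. Then $a'$ lies on a geodesic from $b$ to $a$ if and only if its vector is coordinatewise at most that of $a$. By Dickson's lemma in $\N^{2\delta k}$, there are finitely many minimal separated tuples of each length $k$.

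Let $X$ be the finite set consisting of one root from each translation class, together with the entries of all its minimal separated tuples. Let $G_0$ be the subgraph induced on the vertices that no wall separates from all of $X$. It is finite, since only finitely many walls split $X$. It is isometric, since it contains every geodesic between two of its vertices.

Suppose that $H$ is $3$-Helly and $G_0$-Kirszbraun, but not $G$-Kirszbraun. Lemma~\ref{l:min}, with $Y=G$, gives an unsolvable instance whose terminals are separated. After a translation, its root is one of the chosen roots. Take a minimal separated tuple $(a_i')$ below $(a_i)$. The triples $\bigl(a_i',\,s_i+d(a_i,a_i'),\,p_i\bigr)$ form an instance in $G_0$ with the same balls. This contradicts Lemma~\ref{l:legs}.\qed

\begin{remark}\label{r:eight}
Suppose that $H$ is not $G$-Kirszbraun. Among the unsolvable instances with all $s_i=0$, take one with the fewest terminals. Apply the second move of Lemma~\ref{l:min} only to terminals with no private wall. All $s_i$ remain $0$, and we end with a separated tuple. So $H$ is $G$-Kirszbraun if and only if $Z(f,b)\ne\emp$ whenever $|A|\le2\delta$. For the square-octagon lattice this is an explicit criterion involving eight balls.
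\end{remark}

\subsection{Proof of Theorem~\ref{t:hex}}
Realize the hexagonal lattice as
\[
G=\{x\in\Z^3: x_1+x_2+x_3\in\{0,1\}\}
\]
with the $\ell_1$ metric. The walls are given by $x_i=h+\frac12$, $h\in\Z$. Say that a terminal has \emph{type} $+e_i$ if its $i$-th coordinate is strictly larger than that of the root and of every other terminal, and \emph{type} $-e_i$ if it is strictly smaller. A terminal has a private wall if and only if it has a type, and no two terminals share a type.

The vertices in the box $\{0,1\}\times\{0,1\}\times\{-1,0\}$ form the hexagon
\[
\Phi:\quad 0,\ \ e_1,\ \ e_1-e_3,\ \ e_1+e_2-e_3,\ \ e_2-e_3,\ \ e_2 .
\]
Each $h\in\Phi$ has one neighbor $h^*$ outside the box, and these six neighbors leave the box through its six different sides. So the twelve vertices form an isometric copy of $\Sigma$, in which each $h^*$ is separated from all the others by a wall.

Let $H$ be $3$-Helly and $\Sigma$-Kirszbraun. Put
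\[
L=\{x\in G:x_1\ge1,\ x_2\le0\},\qquad R=\{x\in G:x_2\ge1,\ x_1\le0\}.
\]

\begin{claim}
Consider an instance in $G$ with root $0$ in which $e_3$ is a terminal and every terminal has a private wall. If each of $L$ and $R$ contains at most two terminals, then the instance is solvable.
\end{claim}

\begin{proof}
There are at most six terminals. Those other than $e_3$ are nonzero and have $x_3\le0$, so they have $x_1\ge1$ or $x_2\ge1$. We assign to the terminals $a_i$ distinct vertices $h_i\in\Phi$, with $h_i$ on a geodesic from $0$ to $a_i$.

Assign $0$ to $e_3$. The vertices of $L$ with $x_3=0$ lie on a single geodesic ray from $0$. So at most one of them is a terminal, since the nearer of two would have no private wall. We can therefore assign $e_1$ to one terminal of $L$, if there is any, and $e_1-e_3$ to the second, if there is one, choosing the second to have $x_3\le-1$. Treat $R$ in the same way, using $e_2$ and $e_2-e_3$. The remaining terminals have $x_1,x_2\ge1$ and $x_3\le-1$, so they can take any unused vertices of $\Phi$.

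Put $r_i=s_i+d(h_i,a_i)$. Replace the $i$-th triple by $(h_i,0,p_i)$ if $r_i=0$, and by $(h_i^*,r_i-1,p_i)$ otherwise. Since the $h_i$ are distinct and $d(p_i,p_j)\le r_i+d(h_i,h_j)+r_j$, this is an instance in $\Sigma$. It has the same balls as before, and it is solvable by Lemma~\ref{l:legs}.
\end{proof}

Suppose that $H$ is not $G$-Kirszbraun, and take the instance given by Lemma~\ref{l:min} with $Y=G$. By symmetry we may assume that $b=0$ and $a_1=e_3$. By the Claim and symmetry, we may also assume that $L$ contains three terminals.

A terminal in $L$ can only have type $+e_1$, $-e_2$ or $-e_3$. So there are exactly three, say $P$, $Q$, $Q'$, of these respective types. We have $P_1>Q_1$ and $P_2>Q_2$, while the coordinate sums of $P$ and $Q$ differ by at most $1$. Hence $P_3<Q_3\le0$. In the same way $P_2<Q_2'\le0$.

Move the root to the neighbor $P-e_1$ of $P$, which has coordinate sum $0$. After translating this vertex to $0$ and exchanging the first and third coordinates, we are again in the setting of the Claim, with $P$ in the role of $e_3$. In the original coordinates, the sets $L$ and $R$ become
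\[
L'=\{x:x_3>P_3,\ x_2\le P_2\},\qquad R'=\{x:x_2>P_2,\ x_3\le P_3\}.
\]
Every terminal other than $P$ and $Q$ has $x_2>P_2$. So the only terminal that can lie in $L'$ is $Q$.

The terminals $P$, $Q$ and $e_3$ are not in $R'$. Apart from these and $Q'$, there is at most one terminal of type $+e_2$ and at most one terminal $U$ of type $-e_1$. If $U$ exists, then it is adjacent to $U+e_1$. So its coordinate sum is $0$, and it is also adjacent to $U+e_3$. By Lemma~\ref{l:min}(1), the vertex $U+e_3$ is not closer to $0$ than $U$ is. Hence $U_3=0>P_3$, and $U\notin R'$.

Thus $R'$ contains at most two terminals. By the Claim, the instance with root $P-e_1$ is solvable. This contradicts Lemma~\ref{l:min}(2), and completes the proof.\qed

\section{Complexity aspects}\label{s:compl}

For fixed $n$, the $n$-Helly property of a finite graph can be tested in polynomial time~\cite[\S5.1]{CPT}. So can the $G_0$-Kirszbraun property for a fixed finite graph $G_0$, by listing all partial and total maps $G_0\to H$. Theorems~\ref{t:main}, \ref{t:hex} and~\ref{t:periodic} therefore give the following.

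\begin{corollary}
Let $G$ be a fixed infinite triangle-free graph of bounded degree with no bottlenecks, or the chamber graph of a fixed doubly periodic line arrangement. Then finite $G$-Kirszbraun graphs can be recognized in polynomial time.
\end{corollary}

Theorem~\ref{t:bip} also extends the hole-filling algorithm of~\cite[\S5.2]{CPT} from boxes in $\Z^d$ to every finite bipartite graph $G$ of maximum degree $\Delta$. If $H$ is bipartite $(\Delta+1)$-Helly, then one decides whether a partial map extends to a homomorphism by comparing distances and their parities.

\section{Final remarks and open problems}\label{s:final}

\subsection{}
We have not determined for every graph which of the two values in Theorem~\ref{t:kappa} occurs. For regular triangle-free graphs, the remaining case is that of graphs with bottlenecks in which every edge lies on a $4$-cycle. The Cayley graph of the free product of two cyclic groups of order $4$ is a natural test case.

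\subsection{}
Our proof of Theorem~\ref{t:periodic} does not exhibit $G_0$. For the square-octagon lattice Remark~\ref{r:eight} is explicit, but it would be good to find a smallest test graph, as an analogue of the sunlet.

\subsection{}
The triangular lattice has connected links and no vertex dominates another, so Theorems~\ref{t:main}(ii) and~\ref{t:kappa} give $\kappa=6$. Part (iii) of the main theorem does not apply to it, and we do not know a characterization of its Kirszbraun graphs.

\end{document}
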